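# A short proof of the validity of the bootstrap test for practically significant dependencies in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastian, Dette and Heiny proposed a bootstrap test for the hypothesis that no coordinate of the mean of a high-dimensional $U$-statistic exceeds a threshold in absolute value. We give a short, self-contained proof of their main theorem on the level and the uniform consistency of this test, under weaker moment and growth conditions. No Gaussian approximation is used. The sampling distribution is compared directly with the bootstrap distribution by Lindeberg's original replacement argument, and the required anti-concentration follows from Jensen's inequality. The printed form of the theorem needs three corrections, and we show by examples that it fails without them.

## 1. Introduction

Dependence among the components of a high-dimensional vector is often detected through the largest estimated pairwise association; see Jiang (2004), Han et al. (2017) and Drton et al. (2020), among others. These works test whether all associations vanish. Bastian, Dette and Heiny (2024), BDH for short, ask instead whether some association is large enough to matter. For a vector $\theta\in\mathbb R^d$ estimated by a $U$-statistic and a threshold $\Delta>0$, they consider
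$$
H_0:\ \max_{i}|\theta_i|\le\Delta\qquad\text{versus}\qquad H_1:\ \max_{i}|\theta_i|>\Delta. \tag{1.1}
$$
Their main result, Theorem 2.5, states that a bootstrap test for (1.1) has asymptotic level $\alpha$ and is uniformly consistent, even if $d$ grows exponentially with the sample size. All our references to BDH are to the arXiv version.

The proof in BDH passes through Gaussian vectors. It combines a central limit theorem, obtained by an iterated randomized Lindeberg method, with a Gaussian comparison inequality and Nazarov's anti-concentration inequality. It also needs a maximal inequality of Song et al. (2019) and separate expansions of the jackknife and bootstrap covariances. Parts of this can be replaced by the limit theorems of Chen (2018) and Chernozhukov et al. (2022), or by the sharper ones of Gao and Zhang (2026), Lopes and Masini (2026) and Chernozhukov et al. (2026). The work then lies in the proofs of those theorems.

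Closest to our approach are Deng and Zhang (2020). They compare a sum directly with its bootstrap version and exploit the near agreement of third moments, and we take this idea from them. For anti-concentration they make a second comparison, with a multiplier bootstrap that has a Gaussian component, and then apply a Gaussian inequality.

The proof given here has no Gaussian step. It rests on three short lemmas.

1. **Anti-concentration (Lemma B.1).** Adding fresh summands to a sum $S$ increases $\mathbb E(\max_iS_i-t)_+$. The increase is small because sample means decrease in the convex order. It would be large if $\max_iS_i$ were concentrated near $t$.
2. **Comparison (Lemma B.2).** The original summands are identically distributed, and so are the resampled ones. They can therefore be exchanged one at a time, without randomization or iteration.
3. **Linearization (Lemma B.3).** One martingale inequality, applied twice, handles the $U$-statistic, its bootstrap version and the jackknife.

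We quote only Bernstein's inequality and this martingale inequality. The bound in Lemma B.1 is not itself new. Chernozhukov et al. (2026) prove one of the same form for bounded independent summands, and O'Donnell et al. (2018) treat Rademacher sums. We give a direct argument for the i.i.d. case. The smooth maximum in Lemma B.2 is used as in Chatterjee (2005) and Chernozhukov et al. (2013). Lemma B.3 uses a moment form of the Efron–Stein inequality, in the spirit of Boucheron et al. (2005). Splitting the coordinates by the size of $|\theta_i|$ follows BDH.

Read literally, Theorem 2.5 of BDH is false in three respects. A sign is missing in the truncation that defines the bootstrap statistic. Consistency requires some protection against nearly vanishing variance estimates. The sharper separation rate requires $d\to\infty$. We prove the whole theorem with these corrections.

Section 2 states the results and gives the counterexamples, and Section 3 specializes to dependence measures. The theorems are proved in Appendix A and the three lemmas in Appendix B. The Gumbel test and the minimax lower bound of BDH are not considered.

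## 2. Testing for relevant deviations

Let $X_1,\dots,X_n$ be i.i.d. with distribution $F$ on $\mathbb R^p$, and let $h=(h_1,\dots,h_d)$ be a symmetric kernel of fixed order $m$. Both $F$ and $h$ may depend on $n$, as may $p$ and $d$. Put $L=\log(nd)$ and
$$
\theta=\mathbb Eh(X_1,\dots,X_m),\qquad g(x)=\mathbb Eh(x,X_2,\dots,X_m)-\theta,\qquad \zeta_i=\mathbb Eg_i(X_1)^2 .
$$
The $U$-statistic $U$ is the average of $h(X_{l_1},\dots,X_{l_m})$ over all subsets $\{l_1,\dots,l_m\}$ of size $m$. Let $Q_k$ be the average over the subsets containing $k$, so that $U=n^{-1}\sum_kQ_k$. The jackknife variance estimator is
$$
\hat\sigma_i^2=\frac{m^2(n-1)}{n(n-m)^2}\sum_{k=1}^n(Q_{ki}-U_i)^2 .
$$

### 2.1 Bootstrap

Let $J_1,\dots,J_n$ be i.i.d. uniform on $\{1,\dots,n\}$ and independent of the data, and let $U^*$ be the $U$-statistic of $X_{J_1},\dots,X_{J_n}$. We write $\mathbb P^*$ and $\mathbb E^*$ for conditioning on the data, and set
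$$
V=\mathbb E^*U^*,\qquad V_{i,\Delta}=\operatorname{sign}(V_i)\min(|V_i|,\Delta). \tag{2.1}
$$
The test statistic and its bootstrap analogue are $T=\max_iT_i$ and $T^*=\max_iT_i^*$, where
$$
T_i=\frac{U_i^2-\Delta^2}{2\Delta\hat\sigma_i},\qquad 
T_i^*=\frac{(U_i^*-V_i+V_{i,\Delta})^2-V_{i,\Delta}^2}{2\Delta\hat\sigma_i}. \tag{2.2}
$$
Here $x/0=\pm\infty$ according to the sign of $x$, and $0/0=0$. The test of BDH rejects $H_0$ if
$$
T>q^*:=\inf\{t:\mathbb P^*(T^*\le t)\ge1-\alpha\}. \tag{2.3}
$$
We also consider the *floored test*, in which $\hat\sigma_i$ is replaced by $\max\{\hat\sigma_i,1/(L\sqrt n)\}$ in both ratios (2.2).

Fix $\beta\in(0,\infty]$, $D>0$, $\underline b>0$, $c_0\in(0,\Delta)$ and a positive sequence $(B_n)$. Let $\|Z\|_{\psi_\beta}=\inf\{\nu>0:\mathbb E\exp(|Z/\nu|^\beta)\le2\}$. For $\beta=\infty$ this denotes the essential supremum of $|Z|$, and $1/\beta=0$.

**(B1)** For all $i$ we have $\zeta_i\le D$ and $\|h_i(X_{j_1},\dots,X_{j_m})\|_{\psi_\beta}\le B_n$ for all $j_1,\dots,j_m$, distinct or not.

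**(B2)** $\zeta_i\ge\underline b$ whenever $|\theta_i|>c_0$.

The classes of null distributions and of alternatives are
$$
\begin{aligned}
\mathcal H_0&=\{F:\ \text{(B1) and (B2) hold},\ \max_i|\theta_i|\le\Delta\},\\
\mathcal H_1(r)&=\{F:\ \text{(B1) holds},\ \max_i|\theta_i|\ge\Delta+rB_n/\sqrt n\}.
\end{aligned}
$$

**Theorem 2.1.** *Let $\alpha\in(0,1)$ and assume that*
$$
B_n^2L^{5+2/\beta}=o(n). \tag{2.4}
$$

*(1) The test (2.3) and the floored test both satisfy*
$$
\limsup_{n\to\infty}\ \sup_{F\in\mathcal H_0}\mathbb P(T>q^*)\le\alpha .
$$

*(2) There is a constant $c=c(m,\beta)$ such that, whenever $r_n\to\infty$ and $r_n\ge c\sqrt{\log d}$, the floored test satisfies*
$$
\lim_{n\to\infty}\ \inf_{F\in\mathcal H_1(r_n)}\mathbb P(T>q^*)=1 .
$$
*The same holds for the test (2.3) itself, with the infimum taken over those $F\in\mathcal H_1(r_n)$ for which $\min_i\zeta_i\ge L^{-2}$.*

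**Remark 2.2.**

(1) Theorem 2.5 of BDH assumes their conditions (A1') and (A2). The first implies (B1), and the second is (B2). Their growth condition contains (2.4). We do not need their fourth-moment condition, their restriction $\log d=o(n^\gamma)$, or their requirement $B_n^3L^{1+2/\beta}=o(\sqrt n)$.

(2) The alternatives in BDH correspond to $r_n=cL^{1/\beta}\sqrt{\log d}$. Theorem 2.1 covers these for every $c>0$ and $d\ge2$. For bounded kernels BDH take $r_n=c\sqrt{\log d}$. Theorem 2.1 gives this rate for unbounded kernels as well, provided $d\to\infty$.

(3) The consistency proof in BDH relies on the arguments for their Lemma A.7, which assumes $\min_i\zeta_i\ge\underline b$. Our condition $\min_i\zeta_i\ge L^{-2}$ is weaker, and the floored test needs no lower bound on the $\zeta_i$ for consistency.

BDH also study an unstudentized test (their Theorem 2.8). It is defined by (2.3) with
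$$
T_i=\sqrt n(|U_i|-\Delta),\qquad T_i^*=\sqrt n\big(|U_i^*-V_i+V_{i,\Delta}|-|V_{i,\Delta}|\big). \tag{2.5}
$$

**Theorem 2.3.** *Under (2.4), the test based on (2.5) satisfies both limit relations of Theorem 2.1, over the full classes $\mathcal H_0$ and $\mathcal H_1(r_n)$.*

### 2.2 Necessity of the corrections

In the following examples $\Delta=1$, and all assumptions of Theorem 2.5 of BDH hold. We write $z_u$ for the standard normal $u$-quantile.

**Example 2.4 (the sign).** BDH set $V_{i,\Delta}=+\Delta$ whenever $|V_i|>\Delta$. Take $m=1$, $X_1\sim N(0,1)$, $h(x)=(x+1,x-1)$ and $\alpha<1/2$. Put $Z=\sqrt n\bar X$, and let $Z^*$ be its centred bootstrap version. Then $T=|Z|+o_{\mathbb P}(1)$.

If $Z>0$, then $T^*=|Z^*|+o_{\mathbb P}(1)$, so $q^*$ is close to $z_{1-\alpha/2}$. If $Z<0$, the printed rule gives $V_{2,\Delta}=+1$. Then $T^*=Z^*+o_{\mathbb P}(1)$, and $q^*$ is close to $z_{1-\alpha}$. The rejection probability tends to $3\alpha/2$, although $H_0$ holds.

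If $\min_i\theta_i$ stays above and away from $-\Delta$, then under $H_0$ the printed rule agrees with (2.1) with probability tending to one, by Lemma A.1(a). Part (1) of Theorem 2.1 then applies to it. The proof of part (2) uses only $|V_{i,\Delta}|\le\Delta$ and applies to both rules.

**Example 2.5 (small variances).** Let $m=2$ and $X_1=(A,e^{-n}A)$, with $A$ uniform on $[-1,1]$. On $[-1,1]^2\times[-1,1]^2$ define
$$
h_1(x,y)=2+x_1+y_1,\qquad h_{2,3}(x,y)=\tfrac12\pm\mathbb 1\{x=y\}+x_2+y_2 .
$$
The kernel is bounded, $\theta=(2,\frac12,\frac12)$, and (B2) holds with $c_0=3/4$. We have $T=O_{\mathbb P}(\sqrt n)$.

Let $N$ be the number of pairs $k<l$ with $J_k=J_l$. For $i=2,3$, almost surely, $0<\hat\sigma_i=O(e^{-n})$, $V_i\to\frac12$ and
$$
U_i^*-V_i=\pm\binom n2^{-1}\Big(N-\frac{n-1}2\Big)+O(e^{-n}).
$$
For even $n$ the term in parentheses has modulus at least $\frac12$. So for large even $n$ and every resample, one of the two numerators in $T_2^*,T_3^*$ exceeds $n^{-2}/2$. Hence $q^*$ is at least of order $e^nn^{-2}$, and the power of (2.3) tends to zero along even $n$. Condition (B2) alone does not give consistency.

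**Example 2.6 (fixed dimension).** Let $m=1$ and $h(x)=(x,x)$, and let $X_1=1+a/\sqrt n\pm1$ with equal probabilities. Then $T$ converges in law to $N(a,1)$, and $q^*\to z_{1-\alpha}$ in probability. The limiting power is below one for every $a$. The rate $r_n=c\sqrt{\log d}$ therefore requires $d\to\infty$.

## 3. Relevant dependencies in high dimension

Let $\theta$ list the $d=p(p-1)/2$ pairwise values of Kendall's $\tau$, Hoeffding's $D$, or another dependence measure with a fixed bounded kernel. Then (B1) holds with $\beta=\infty$ and constant $B_n$, and we obtain the following.

**Corollary 3.1.** *Let $p\to\infty$ with $\log p=o(n^{1/5})$. The floored test and the test based on (2.5) have asymptotic level $\alpha$, uniformly under (B2). For a constant $c'$ depending only on the kernel, they are uniformly consistent against $\max_i|\theta_i|\ge\Delta+c'\sqrt{(\log p)/n}$.*

The corresponding corollaries of BDH require $\log p=o(n^{1/6})$.

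## Appendix A. Proofs

**Notation.** To obtain uniformity, we argue along an arbitrary sequence of distributions from the class in question, with $n$ large. The symbols $o_{\mathbb P}$ and $O_{\mathbb P}$ refer to the joint law of the data and the $J_k$. By Markov's inequality, $\mathbb P(E_n)\to0$ implies $\mathbb P^*(E_n)=o_{\mathbb P}(1)$. Constants $C$ depend only on $m,\beta,D,\underline b,c_0,\Delta$. We write $|\cdot|_\infty$ for the maximum norm and $\|\cdot\|_q$ for the $L^q(\mathbb P)$-norm.

For finite $\beta$ we have $y^q\le(q/e\beta)^{q/\beta}\exp(y^\beta)$ for $y\ge0$. Hence (B1) gives, for every $\beta\in(0,\infty]$,
$$
\|h_i(X_{j_1},\dots,X_{j_m})\|_q\le C_\beta B_nq^{1/\beta},\qquad q\ge2. \tag{A.1}
$$
Put
$$
M=C_\beta B_nL^{1/\beta},\qquad \varepsilon=M\sqrt{L/n}.
$$
Then (2.4) says that $\varepsilon L^2\to0$. We write $a_i\approx b_i$ if $\max_i|a_i-b_i|=o_{\mathbb P}(1/L)$. Uniform errors of order $\varepsilon\sqrt L$ or $\sqrt\varepsilon$ are of this kind.

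For at most $nd$ random variables, $\|\max_a|Z_a|\|_L\le e\max_a\|Z_a\|_L$. A bound on $L$-th moments therefore gives an $O_{\mathbb P}$-bound of the same order for the maximum over $i$, or over $i$ and $k$.

We use Bernstein's inequality in the following form (Boucheron et al., 2013, Theorem 2.10). If $\xi_k$ are i.i.d. and centred, with $|\xi_k|\le K$ and variance at most $s^2$, then
$$
\mathbb P\Big(\Big|n^{-1/2}\sum_{k=1}^n\xi_k\Big|>s\sqrt{2x}+Kx/\sqrt n\Big)\le2e^{-x},\qquad x>0. \tag{A.2}
$$

### A.1 Linearization and variance estimation

Put $\gamma_i=g_i\mathbb 1\{|g_i|>2e^2M\}$ and
$$
Y_{ki}=m\big(g_i(X_k)-\gamma_i(X_k)+\mathbb E\gamma_i(X_1)\big).
$$
The vectors $Y_k$ are i.i.d. and centred, with $|Y_k|_\infty\le CM$ and $s_i^2:=\mathbb EY_{1i}^2\le m^2D$. Define
$$
Y_k^*=Y_{J_k}-\bar Y,\qquad S=n^{-1/2}\sum_kY_k,\qquad S^*=n^{-1/2}\sum_kY_k^*,\qquad \tilde s_i^{\,2}=\mathbb E^*(Y_{1i}^*)^2 .
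$$

**Lemma A.1.** *Under (B1) and (2.4) the following hold.*

*(a) $U_i\approx V_i\approx U_i^*\approx\theta_i$.*

*(b) $\sqrt n(U_i-\theta_i)\approx S_i$ and $\sqrt n(U_i^*-V_i)\approx S_i^*$.*

*(c) For $r=2,3$, the mixed moments of order $r$ of $Y_1$ and the corresponding conditional moments of $Y_1^*$ differ by $O_{\mathbb P}(M^{r-2}\varepsilon)$, uniformly.*

*(d) $\sqrt n\hat\sigma_i\approx\tilde s_i\approx s_i\approx m\sqrt{\zeta_i}$.*

*(e) $\mathbb E|S|_\infty=O(\sqrt L)$ and $|S^*|_\infty=O_{\mathbb P}(\sqrt L)$.*

*Proof.* Since $\|g_i(X_1)\|_L\le2M$, we have $\mathbb P(\gamma_i(X_1)\ne0)\le e^{-2L}$ and $\mathbb E\gamma_i(X_1)^2\le(2e^2M)^2e^{-2L}$. Hence, with probability at least $1-1/(nd)$,
$$
\max_k|Y_k-mg(X_k)|_\infty+\max_i|s_i-m\sqrt{\zeta_i}|\le CM/n. \tag{A.3}
$$

*(a) and (b).* The assertions about $U$ follow from Lemma B.3 with $q=L$ and from (A.3).

For the bootstrap, let $\tilde Q_k$ be the average of $h(X_k,X_{l_2},\dots,X_{l_m})$ over all $(l_2,\dots,l_m)\in\{1,\dots,n\}^{m-1}$. Then $V=n^{-1}\sum_k\tilde Q_k$. Only a fraction $O(1/n)$ of the tuples $(k,l_2,\dots,l_m)$ contain a repetition, and $Q_k$ is the average over the others. Thus $\|\tilde Q_{ki}-Q_{ki}\|_L\le CM/n$, which gives $V_i\approx U_i$. By (B.3), the vectors $e_k=\tilde Q_k-\theta-g(X_k)$ satisfy $\|e_{ki}\|_L\le C\varepsilon$.

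Now apply Lemma B.3 to the empirical distribution, conditionally on the data, and integrate the $L$-th powers of the bounds. This is possible because $\|h_i(X_{J_1},\dots,X_{J_m})\|_L\le M$ by (A.1). The roles of $\theta$ and $g(X_k)$ are played by $V$ and $\tilde Q_k-V=g(X_k)-\bar g+e_k-\bar e$, where bars denote sample averages. We obtain $\|U_i^*-V_i\|_L\le C\varepsilon$ and
$$
\sqrt n(U^*-V)=\frac m{\sqrt n}\sum_k\big(g(X_{J_k})-\bar g\big)+\frac m{\sqrt n}\sum_k(e_{J_k}-\bar e)+R,\qquad \|R_i\|_L\le C\varepsilon\sqrt L .
$$
The coordinates of the second term also have norm at most $C\varepsilon\sqrt L$, by the conditional version of (B.2) for a kernel of order one. By (A.3), the first term is $\approx S^*$.

*(c)* A product of $r\le3$ coordinates of $Y_1$ is bounded by $CM^r$ and has variance at most $CM^{2r-2}$. By (A.2) and a union bound, the sample means of all these products are within $O_{\mathbb P}(M^{r-1}\sqrt{L/n})$ of their expectations. In particular, $|\bar Y|_\infty=O_{\mathbb P}(\sqrt{L/n})$. Centring at $\bar Y$ therefore changes each product by $O_{\mathbb P}(M^{r-1}\sqrt{L/n})$ as well. Finally, $M^{r-1}\sqrt{L/n}=M^{r-2}\varepsilon$.

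*(d)* Up to a factor $1+O(1/n)$, the quantity $\sqrt n\hat\sigma_i$ is the empirical standard deviation of $(mQ_{ki})_{k\le n}$. That of $(Y_{ki})_{k\le n}$ is $\tilde s_i\le CM$. By the triangle inequality, the two standard deviations differ by at most $\max_k|m(Q_{ki}-\theta_i)-Y_{ki}|$. This is uniformly $O_{\mathbb P}(\varepsilon)$ by (B.3) and (A.3). Next, (c) gives $|\tilde s_i-s_i|\le|\tilde s_i^{\,2}-s_i^2|^{1/2}=O_{\mathbb P}(\sqrt\varepsilon)$ uniformly. The last relation is contained in (A.3).

*(e)* Apply (A.2) with $x=\log(2d)+y$, take a union bound and integrate over $y>0$. This gives $\mathbb E|S|_\infty\le C(\sqrt L+ML/\sqrt n)=O(\sqrt L)$. The same argument applies to $S^*$ conditionally on the data, since $\max_i\tilde s_i=O_{\mathbb P}(1)$. ∎

### A.2 Proof of Theorem 2.1

Let $\hat s_i$ denote $\sqrt n\hat\sigma_i$ for the test (2.3), and $\max(\sqrt n\hat\sigma_i,1/L)$ for the floored test.

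**Proof of (1).** Let $I=\{i:|\theta_i|>c_0\}$.

*Step 1: coordinates outside $I$.* By Lemma A.1(a), uniformly in $i\notin I$, the numerator of $T_i$ is at most $c_0^2-\Delta^2+o_{\mathbb P}(1)$, while that of $T_i^*$ is $o_{\mathbb P}(1)$. The denominators agree, so
$$
\mathbb P^*\big(T^*<\max_{i\notin I}T_i\big)=o_{\mathbb P}(1).
$$
Hence $q^*\ge\max_{i\notin I}T_i$ with probability tending to one. It remains to bound $\mathbb P(\max_{i\in I}T_i>q^*)$, and we may assume $I\ne\emptyset$.

*Step 2: coordinates in $I$.* By (B2) and Lemma A.1(d), on $I$ the $s_i$ are bounded away from zero and $\hat s_i\approx s_i$. Since $|\theta_i|\le\Delta$,
$$
T_i\le T_i^0:=\frac{U_i+\theta_i}{2\Delta\hat s_i}\,\sqrt n(U_i-\theta_i),\qquad 
T_i^*=\frac{2V_{i,\Delta}+U_i^*-V_i}{2\Delta\hat s_i}\,\sqrt n(U_i^*-V_i).
$$
Moreover, $|V_{i,\Delta}-\theta_i|\le|V_i-\theta_i|$ by (2.1). So both fractions are $\approx w_i:=\theta_i/(\Delta s_i)$. Put $W=\max_{i\in I}w_iS_i$ and $W^*=\max_{i\in I}w_iS_i^*$. Parts (b) and (e) of Lemma A.1 give
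$$
\max_{i\in I}T_i^0=W+o_{\mathbb P}(L^{-1/2}),\qquad \max_{i\in I}T_i^*=W^*+o_{\mathbb P}(L^{-1/2}). \tag{A.4}
$$

*Step 3: comparison.* Let $\Psi$ be the distribution function of $W$. Fix $\omega>0$ and put $\delta=\omega/\sqrt L$. We have $|w_i|\le C$, $|w_i|s_i\ge c_0/\Delta$ and $ML/\sqrt n=o(\delta)$. By Lemma B.1 and Lemma A.1(e),
$$
\sup_t\mathbb P(|W-t|\le3\delta)\le C\omega. \tag{A.5}
$$
Conditionally on the data, apply Lemma B.2 in both directions to the law of $(w_iY_{1i})_{i\in I}$ and the conditional law of $(w_iY_{1i}^*)_{i\in I}$. By Lemma A.1(c), $\rho_2=O_{\mathbb P}(\varepsilon)$ and $\rho_3=O_{\mathbb P}(M\varepsilon)$. Also $\mu\le CM^2\max_i(s_i^2+\tilde s_i^{\,2})=O_{\mathbb P}(M^2)$. The error term in Lemma B.2 is therefore
$$
O_{\mathbb P}(\varepsilon L^2+\varepsilon^2L^3+\varepsilon^2L^4)=o_{\mathbb P}(1).
$$
Together with (A.4), this yields, uniformly in $t$,
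$$
\Psi(t-3\delta)-o_{\mathbb P}(1)\le\mathbb P^*\big(\max_{i\in I}T_i^*\le t\big)\le\Psi(t+3\delta)+o_{\mathbb P}(1).
$$
By (A.4) alone, the same bounds hold for $\mathbb P(\max_{i\in I}T_i^0\le t)$. Since $\omega$ in (A.5) is arbitrary,
$$
\sup_t\big|\mathbb P^*(\max_{i\in I}T_i^*\le t)-\Psi(t)\big|+\sup_t\big|\mathbb P(\max_{i\in I}T_i^0\le t)-\Psi(t)\big|=o_{\mathbb P}(1). \tag{A.6}
$$

*Step 4: quantiles.* Fix $\kappa\in(0,1-\alpha)$ and let $u=\inf\{t:\Psi(t)\ge1-\alpha-\kappa\}$. By (A.6), with probability tending to one we have $\mathbb P^*(T^*\le t)\le\Psi(t)+\kappa<1-\alpha$ for all $t<u$, and hence $q^*\ge u$. Consequently,
$$
\mathbb P(T>q^*)\le\mathbb P\big(\max_{i\in I}T_i^0>u\big)+o(1)\le\alpha+\kappa+o(1).
$$
Letting $\kappa\downarrow0$ proves (1).

**Proof of (2).** For either test, Lemma A.1(d) shows that $\min_i\hat s_i\ge1/(2L)$ with probability tending to one. It then also gives $\max_i\tilde s_i/\hat s_i\le1+o_{\mathbb P}(1)$.

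Put $\ell=\log(4d/\alpha)$, so that $1<\ell=O(L)$. By (A.2), with conditional probability at least $1-\alpha/2$,
$$
|S_i^*|\le\tilde s_i\sqrt{2\ell}+CM\ell/\sqrt n\qquad\text{for all }i. \tag{A.7}
$$
The last term is $O(\varepsilon\sqrt L)=o(1/L)$. On the event (A.7), parts (a) and (b) of Lemma A.1 give
$$
T^*\le\Big(1+\frac{|U^*-V|_\infty}{2\Delta}\Big)\max_i\frac{\sqrt n|U_i^*-V_i|}{\hat s_i}\le(1+o_{\mathbb P}(1))\sqrt{2\ell}.
$$
Thus $q^*\le2\sqrt\ell$ with probability tending to one.

Choose $j$ with $|\theta_j|\ge\Delta+r_nB_n/\sqrt n$, and put $K=2^{1/\beta}C_\beta$. By (A.1), $\zeta_i\le K^2B_n^2$ for all $i$, and $\Delta\le|\theta_j|\le KB_n$. By (B.2) with $q=2$, $\sqrt n(U_j-\theta_j)=O_{\mathbb P}(B_n)$. Using $r_n\to\infty$ and Lemma A.1(d), we obtain, with probability tending to one,
$$
\sqrt n(|U_j|-\Delta)\ge r_nB_n/2,\qquad \max_i(\hat s_i\vee\tilde s_i)\le2mKB_n. \tag{A.8}
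$$
Since $U_j^2-\Delta^2\ge2\Delta(|U_j|-\Delta)$, it follows that $T\ge r_n/(4mK)$. Take $c=16mK$. For large $n$,
$$
\frac{r_n}{4mK}\ge2\sqrt{\log d}+\frac{r_n}{8mK}>2\sqrt\ell, \tag{A.9}
$$
which proves (2). ∎

### A.3 Proof of Theorem 2.3

For the level, Step 1 applies with $c_0-\Delta$ in place of $c_0^2-\Delta^2$. With probability tending to one, $U_i$, $V_{i,\Delta}$ and $U_i^*-V_i+V_{i,\Delta}$ have the sign of $\theta_i$ for all $i\in I$. So (A.4) holds with $T_i^0=\sqrt n(|U_i|-|\theta_i|)\ge T_i$ and $w_i=\operatorname{sign}\theta_i$. The variances $w_i^2s_i^2$ are bounded below by (B2), and Steps 3 and 4 are unchanged.

For consistency, note that $T^*\le\sqrt n|U^*-V|_\infty$. By (A.7) and (A.8), which need no lower bound on the variances, we have $q^*\le4mKB_n\sqrt\ell$ and $T\ge r_nB_n/2$ with probability tending to one. The claim follows from (A.9). ∎

## Appendix B. Further technical details

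### B.1 Anti-concentration

**Lemma B.1.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. centred random vectors in $\mathbb R^d$ with $|\xi_1|_\infty\le K$ and $\mathbb E\xi_{1i}^2\ge b^2>0$ for all $i$. Let $S=n^{-1/2}\sum_{l\le n}\xi_l$. For all $t\in\mathbb R$ and $\delta\ge K/\sqrt n$,*
$$
\mathbb P\big(|\max_iS_i-t|\le\delta\big)\le65\,\delta\,b^{-2}\,\mathbb E|S|_\infty .
$$

*Proof.* Let $k=\lceil64n\delta^2/b^2\rceil$. Since $n\delta^2\ge K^2\ge b^2$, we have $k\le65n\delta^2/b^2$. Put
$$
R=n^{-1/2}(\xi_{n+1}+\dots+\xi_{n+k}),\qquad \Phi(x)=(\max_ix_i-t)_+ .
$$
By exchangeability, $\mathbb E[(1+k/n)S\mid S+R]=S+R$. The function $\Phi$ is convex and 1-Lipschitz for $|\cdot|_\infty$, so Jensen's inequality gives
$$
\mathbb E\Phi(S+R)\le\mathbb E\Phi\big((1+k/n)S\big)\le\mathbb E\Phi(S)+\frac kn\,\mathbb E|S|_\infty. \tag{B.1}
$$

A coordinate $R_i$ has variance $v\ge64\delta^2\ge K^2/n$, so $\mathbb ER_i^4\le3v^2+vK^2/n\le4v^2$. By Hölder's inequality, $\mathbb E|R_i|\ge v^{3/2}/(\mathbb ER_i^4)^{1/2}\ge4\delta$.

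Now condition on $S$. Let $j$ be the index of a largest coordinate of $S$, and let $z=S_j-t$. With $j$ and $z$ held fixed and $\mathbb ER_j=0$,
$$
\mathbb E[\Phi(S+R)\mid S]-\Phi(S)\ge\mathbb E(z+R_j)_+-z_+=\tfrac12\big(\mathbb E|z+R_j|-|z|\big).
$$
The right side is nonnegative by Jensen's inequality. If $|z|\le\delta$, it is at least $\frac12\mathbb E|R_j|-|z|\ge\delta$. Taking expectations and using (B.1), we get $\delta\,\mathbb P(|\max_iS_i-t|\le\delta)\le(k/n)\mathbb E|S|_\infty$. ∎

### B.2 Lindeberg's method

**Lemma B.2.** *Let $\xi$ and $\eta$ be centred random vectors in $\mathbb R^d$ with $|\xi|_\infty,|\eta|_\infty\le K$. Let $S$ and $S'$ be $n^{-1/2}$ times the sum of $n$ independent copies of $\xi$ and $\eta$, respectively. Let $\rho_r$ be the largest absolute difference between corresponding mixed moments of order $r$ of $\xi$ and $\eta$, and let $\mu=\max_i(\mathbb E\xi_i^4+\mathbb E\eta_i^4)$. If $L\ge\max(1,\log d)$ and $\delta\ge KL/\sqrt n$, then for all $t$,*
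$$
\mathbb P(\max_iS_i\le t)\le\mathbb P(\max_iS_i'\le t+2\delta)+C\Big(\frac{L\rho_2}{\delta^2}+\frac{L^2\rho_3}{\delta^3\sqrt n}+\frac{L^3\mu}{\delta^4n}\Big),
$$
*where $C$ is an absolute constant.*

*Proof.* Let $\lambda=L/\delta$ and $H(x)=\lambda^{-1}\log\sum_ie^{\lambda x_i}$, so that $0\le H(x)-\max_ix_i\le\delta$. Fix a smooth function $G:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $f=G((H-t)/\delta)$ satisfies
$$
\mathbb 1\{\max_ix_i\le t\}\le f(x)\le\mathbb 1\{\max_ix_i\le t+2\delta\}.
$$
It suffices to bound $\mathbb Ef(S)-\mathbb Ef(S')$.

Write $\pi_i(x)=e^{\lambda x_i}/\sum_je^{\lambda x_j}$ and $\langle w\rangle=\sum_i\pi_i(x)w_i$. With products of vectors taken coordinatewise,
$$
\partial_vH=\langle v\rangle,\qquad \partial_v\langle w\rangle=\lambda\big(\langle vw\rangle-\langle v\rangle\langle w\rangle\big).
$$
By induction, for $1\le r\le4$ the derivative $\partial_v^rf(x)$ is a sum of a bounded number of terms
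$$
\pm\,G^{(k)}\big((H(x)-t)/\delta\big)\,\delta^{-k}\lambda^{r-k}\,\langle v^{r_1}\rangle\cdots\langle v^{r_s}\rangle,\qquad 1\le k\le r,\quad r_1+\dots+r_s=r .
$$
The coefficient in front of the brackets is at most $CL^{r-1}\delta^{-r}$ in modulus. The product of brackets is a convex combination of monomials of degree $r$ in $v$, with weights depending only on $x$. For $r=4$ its modulus is at most $\langle v^4\rangle$, by Jensen's inequality.

Replace the copies of $\xi$ by independent copies of $\eta$, one at a time. In each step, condition on the normalized sum $x$ of the other $n-1$ terms. Expand $f(x+v)$ about $x$ to third order, for $v=\xi/\sqrt n$ and for $v=\eta/\sqrt n$. The terms of order zero and one have equal expectations. For $r=2,3$, the expectations of the terms of order $r$ differ by at most $CL^{r-1}\delta^{-r}n^{-r/2}\rho_r$.

Since $\lambda|v|_\infty\le1$, we have $\pi_i(x+uv)\le e^2\pi_i(x)$ for $0\le u\le1$. Each remainder is thus bounded by $CL^3\delta^{-4}\sum_i\pi_i(x)v_i^4$, whose expectation is at most $CL^3\delta^{-4}n^{-2}\mu$. Summing over the $n$ steps completes the proof. ∎

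### B.3 Moment inequalities for $U$-statistics

**Lemma B.3.** *Let $h$ be a real symmetric kernel of order $m$. Let $q\ge2$, $n\ge2m$ and $K=\|h(X_1,\dots,X_m)\|_q<\infty$. With $C$ depending only on $m$,*
$$
\|U-\theta\|_q\le CK\sqrt{q/n}, \tag{B.2}
$$
$$
\|Q_k-\theta-g(X_k)\|_q\le CK\sqrt{q/n}, \tag{B.3}
$$
$$
\Big\|U-\theta-\frac mn\sum_kg(X_k)\Big\|_q\le CKq/n. \tag{B.4}
$$

*Proof.* Martingale differences $d_k\in L^q$ satisfy $\|\sum_kd_k\|_q^2\le(q-1)\sum_k\|d_k\|_q^2$ (Rio, 2009, Theorem 2.1). Let $Z$ and $Z_1,\dots,Z_n$ be functions of the sample such that $Z-Z_k$ does not involve $X_k$. The $k$-th Doob martingale difference of $Z$ equals that of $Z_k$, and hence has norm at most $2\|Z_k\|_q$. Therefore
$$
\|Z-\mathbb EZ\|_q\le2\sqrt{qn}\,\max_k\|Z_k\|_q. \tag{B.5}
$$

The terms of $U$ that involve $X_k$ add up to $(m/n)Q_k$, and $\|Q_k\|_q\le K$. So (B.5) with $Z=U$ gives (B.2).

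For $m=1$ the left side of (B.3) vanishes. For $m\ge2$, conditionally on $X_k$, the variable $Q_k$ is a $U$-statistic of order $m-1$ in the other observations, with mean $\theta+g(X_k)$. Applying (B.2) conditionally and integrating its $q$-th power gives (B.3).

Finally, apply (B.5) to $Z=U-(m/n)\sum_kg(X_k)$ with $Z_k=(m/n)(Q_k-\theta-g(X_k))$. Together with (B.3), this gives (B.4). ∎
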